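\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\fD}{\mathfrak D}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rough noise in dimensions two and three]{Nonlinear stochastic wave
equation with spatially rough noise in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global strong existence and pathwise uniqueness for
$\partial_t^2u=\Delta u+\sigma(u)\dot W$ in two and three spatial dimensions, for a
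Gaussian noise that is white in time and has Hurst parameter $H<1/2$ in one spatial
direction. If the covariance is continuous in the other directions, our condition is
$H>1/4$, and this is also necessary. For a fractional Brownian sheet with spatial
parameters $H_1<1/2,H_2,\dots,H_d$, the condition $2H_1+H_2+\dots+H_d>d-1/2$ is
sufficient. We do not assume $\sigma(0)=0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the stochastic wave equation (SWE)
\begin{equation}\label{SWE}
\begin{cases}
\partial_t^2u(t,x)=\Delta u(t,x)+\sigma(u(t,x))\dot W(t,x),\qquad t\ge0,\quad x\in\RR^d,\\
u(0,x)=u_0(x),\qquad \partial_tu(0,x)=v_0(x),
\end{cases}
\end{equation}
in dimension $d\in\{2,3\}$. Write $\xi=(\xi_1,\xi')\in\RR\times\RR^{d-1}$. The centered
Gaussian noise $\dot W$ is white in time and has the spatial spectral measure
\begin{equation}\label{mu}
\mu(d\xi)=|\xi_1|^{1-2H}d\xi_1\,\mu'(d\xi'),\qquad 0<H<\tfrac12,
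\end{equation}
where $\mu'$ is a nonzero symmetric tempered measure. The noise is therefore rougher
than white in the variable $x_1$. There are two main examples. In the first, $\mu'$ is
finite, which means that the covariance is continuous in $x'$. In the second, $W$ is a
fractional Brownian sheet with spatial Hurst parameters $H_1=H,H_2,\dots,H_d$, so that
$\mu'(d\xi')=c\prod_{j\ge2}|\xi_j|^{1-2H_j}d\xi'$. For a sheet, Dalang's condition
$\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$ leaves room for at most one parameter below
$1/2$. Hence \eqref{mu} covers all rough sheets that satisfy this condition.

The nonlinear SWE in several dimensions has a well developed theory; see
\cite{CD,Da,DS,HHN,MS,Pes} and, for recent work, \cite{HT}. This theory requires
\begin{equation}\label{Peszat}
\sup_{\eta\in\RR^d}\int_{\RR^d}\frac{\mu(d\xi)}{1+|\xi-\eta|^2}<\infty ,
\end{equation}
either as a hypothesis or as a consequence of Dalang's condition and of a nonnegative
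covariance. For the measure \eqref{mu}, the integral in \eqref{Peszat} grows at least
like $|\eta_1|^{1-2H}$. In dimension one, rough noise was treated for affine $\sigma$ in
\cite{BJQ,SSX}, and for the nonlinear heat equation in \cite{HHLNT,HW}. The work closest
to ours is that of Liu, Hu and Wang \cite{LHW}, who solved the nonlinear SWE on the line
for $H>1/4$ and $\sigma(0)=0$. Later work on nonlinear equations with rough noise, such
as \cite{LW,QW}, is also one dimensional. For $d\ge2$, rough noise has been studied for
the linear heat equation \cite{Ch,CH} and in additive form (see \cite{CLX} and its
references). We know of no existence or uniqueness theorem for \eqref{SWE} with
$d\ge2$, $H<1/2$ and a nonlinear $\sigma$.

Our aim is to prove such a theorem in the plane and in space. We measure the size of
$\mu'$ by an exponent $\delta\ge0$, which is $0$ in the first example and
$\sum_{j\ge2}(1-H_j)$ in the second. We show that \eqref{SWE} is globally well posed when
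$H>\frac14+\frac\delta2$.

There are two difficulties. The first is already present on the line. Integration
against $\dot W$ costs $\kappa=\frac12-H$ derivatives, and $u\mapsto\sigma(u)$ is not
globally Lipschitz in a fractional norm. One must stop the solution when such a norm
becomes large, and so one needs a bound that is uniform in time. The idea of \cite{LHW}
is to use the addition formula for the sine to write the wave kernel as a finite sum of
convolution products. This replaces the semigroup property in the factorization method
of \cite{DKZ}. We follow that idea, but the factors in \cite{LHW} are integrable
functions, whereas in higher dimensions the cosine propagator loses derivatives on
$L^p$ \cite{Per}. We therefore split the kernel separately at each frequency $\la$, over
time intervals of length $1/\la$. On these intervals one factor is bounded in $L^1$.
The other produces a martingale, as in \cite{HS}.

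The second difficulty is new and concerns $d=3$. The proofs in
\cite{HHLNT,HW,LHW} bound a fractional derivative of the solution uniformly in space.
In dimension three our estimate in the supremum norm loses $\kappa$ derivatives and cannot
be iterated. Instead we prove that the solution has almost $\alpha=H-\delta$
derivatives in $L^p$ for $p<1/\kappa$. We then prove a dispersive estimate for the
difference of two solutions, which gives uniqueness as soon as $p>1/\alpha$. The two
ranges of $p$ overlap exactly when $\alpha>\kappa$, that is, when
$H>\frac14+\frac\delta2$. The remaining tools (dyadic decompositions, localization to
frequency balls, interpolation) are classical in harmonic analysis.

We also show that $H>1/4$ is necessary, as it is on the line \cite{LHW,SSX}. This
determines the threshold when $\mu'$ is finite. For $\delta>0$ we do not decide what
happens when $\frac14<H\le\frac14+\frac\delta2$.

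Section \ref{s2} contains the setting and the results. In Section \ref{s3} we decompose
the wave kernel and bound the stochastic convolution and the Picard iterates. Section
\ref{s4} proves H\"older continuity and well-posedness, and Section \ref{s5} proves
necessity. The deterministic estimates are in Appendices \ref{sA} and \ref{sB}.

We write $A\lesssim B$ for $A\le CB$. The constant may depend on the noise, on $\sigma$,
on the data, on the time horizon $T$ and on fixed exponents and cutoffs, but never on a
frequency or an iteration index. Also $\jb x=(1+|x|^2)^{1/2}$,
$\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$, $\|\cdot\|_p$ is the norm of $L^p(\RR^d)$,
$B_R$ is the open ball of radius $R$ about $0$, and $\fD_hf=f(\cdot+h)-f$.

\section{Preliminaries and main results}\label{s2}

Let $\HH$ be the real Hilbert space of functions $F\in L^2(\mu)$ with
$F(-\xi)=\overline{F(\xi)}$. We realize $W$ as a cylindrical Brownian motion on $\HH$,
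for a filtration satisfying the usual conditions. If $g\in L^1(\RR^d)$, then $\hat g$ is
continuous and we put $\|g\|_\HH=\|\hat g\|_{L^2(\mu)}\in[0,\infty]$. For a real
predictable $g$ with $\int_0^t\|g(r)\|_\HH^2dr<\infty$ a.s., we write
\[
\int_0^t\!\!\int g(r,y)W(dr,dy):=\int_0^t\langle\hat g(r),dW_r\rangle_\HH .
\]
We use the Burkholder--Davis--Gundy inequality in the following form; see
\cite[Section 2.1 and Theorem 3.2]{NV}.

\begin{prop}\label{BDG}
Let $2\le p,m<\infty$, and let $F$ be a predictable process in $L^p(\RR^d;\HH)$ for
which the right side below is finite. Then
$M(t)=\int_0^t\langle F(r,\cdot),dW_r\rangle_\HH$ is a continuous $L^p$-valued
martingale, and
\[
\EE\sup_{t\le T}\|M(t)\|_p^m\le C_{p,m}\,
\EE\Big(\int_0^T\|F(r)\|_{L^p(\RR^d;\HH)}^2dr\Big)^{m/2}.
\]
\end{prop}

Fix a smooth radial function $\chi$, with $0\le\chi\le1$, that equals $1$ on $B_1$ and
$0$ outside $B_2$. The letters $\la,\rho$ range over $\{1,2,4,\dots\}$. Put
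$\psi_1=\chi$ and $\psi_\la(\xi)=\chi(\xi/\la)-\chi(2\xi/\la)$ for $\la\ge2$. Let
$P_\la$ be the Fourier multiplier with symbol $\psi_\la$. For $0<s<1$, the norm of the
Besov space $B^s_{p,\infty}$ is (see \cite{Tr})
\begin{equation}\label{besov}
\|f\|_{s,p}:=\sup_\la\la^s\|P_\la f\|_p\asymp
\|f\|_p+\sup_{0<|h|\le1}|h|^{-s}\|\fD_hf\|_p .
\end{equation}
Differences of solutions will be measured in the norm
\[
\|f\|_{Y_\theta}:=\|f\|_q+\|f\|_{\theta,2},\qquad
0<\theta<\tfrac12,\quad \tfrac1q=\tfrac12-\theta .
\]
The letter $q$ always denotes this exponent.

Let $G_t$ be the wave kernel, so that $\hat G_t(\xi)=\sin(t|\xi|)/|\xi|$. It is a
positive measure supported in $\overline{B_t}$, and it has a density when $d=2$. Put
$I_0(t)=\partial_tG_t*u_0+G_t*v_0$.

\begin{defn}\label{def}
A predictable $L^2_{\rm loc}$-valued process $u$ is a \emph{strong solution} of
\eqref{SWE} if, for all $t\ge0$ and $\varphi\in C_c^\infty(\RR^d)$, almost surely
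\begin{equation}\label{integ}
\int_0^t\|(G_{t-r}*\varphi)\,\sigma(u(r))\|_\HH^2dr<\infty
\end{equation}
and
\begin{equation}\label{mild}
\langle u(t),\varphi\rangle=\langle I_0(t),\varphi\rangle
+\int_0^t\!\!\int(G_{t-r}*\varphi)(y)\,\sigma(u(r,y))W(dr,dy).
\end{equation}
It is \emph{square integrable} if, in addition, the integral in \eqref{integ} has finite
expectation and $\EE\int_{B_R}|u(t,x)|^2dx<\infty$ for all $t$ and $R$.
\end{defn}

For a Gaussian probability law $\gamma$ on $\RR^{d-1}$, with any mean and possibly
degenerate, let $\nu(\gamma)$ be the maximum of $1$ and the largest standard deviation of
$\gamma$ in any direction. Our hypotheses are as follows.
\begin{itemize}
\item[\bf(H1)] There are $\delta\in[0,\frac12)$ and a measure $\omega$ on the set of
Gaussian laws such that $\mu'\le\int\gamma\,\omega(d\gamma)$ and
$\omega\{\nu(\gamma)\le R\}\le CR^{2\delta}$ for all $R\ge1$.
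\item[\bf(H2)] $\sigma\in C^1(\RR)$, and $\sigma'$ is bounded and Lipschitz.
\item[\bf(H3)] $I_0$ is locally H\"older continuous of order $H-\delta$ on
$[0,\infty)\times\RR^d$.
\end{itemize}
Hypothesis (H3) holds if $\nabla u_0$ and $v_0$ are locally H\"older continuous of that
order.

\begin{rmk}\label{examples}
A finite $\mu'$ is a mixture of point masses, so it satisfies (H1) with $\delta=0$. For
$0<2a<n$ and $z\in\RR^n$ we have
\[
|z|^{2a-n}=c\int_0^\infty r^{-n}e^{-|z|^2/2r^2}\,r^{2a-1}dr .
\]
Taking $n=d-1$ shows that the Riesz covariance $|x'|^{-2\delta}$ satisfies (H1) for
$0<\delta<\frac12$. Taking $n=1$ in each variable shows that a sheet satisfies (H1) with
$\delta=\sum_{j\ge2}(1-H_j)$, provided this sum is less than $\frac12$.
\end{rmk}

From now on we set
\[
\kappa=\tfrac12-H,\qquad \alpha=H-\delta,\qquad
p_*=\infty\ \text{ if }d=2,\qquad p_*=1/\kappa\ \text{ if }d=3 .
\]

\begin{thm}\label{T1}
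Let $d\in\{2,3\}$. Assume {\rm(H1)--(H3)} and
\begin{equation}\label{cond}
H>\frac14+\frac\delta2,\qquad\text{equivalently}\qquad\alpha>\kappa .
\end{equation}
\begin{itemize}
\item[(i)] Equation \eqref{SWE} has a square integrable strong solution $u$. For all
$T>0$, $\zeta\in C_c^\infty(\RR^d)$, $0<s<\alpha$, $2\le p<p_*$ and $m<\infty$, the
process $\zeta u$ is continuous in $B^s_{p,\infty}$ and
$\EE\sup_{t\le T}\|\zeta u(t)\|_{s,p}^m<\infty$.
\item[(ii)] Let $\theta\in(\kappa,\alpha)$. Let $\tilde u$ be a strong solution such that
$\int_0^T\|\zeta\tilde u(t)\|_{Y_\theta}^2dt<\infty$ a.s. for all $T$ and $\zeta$, as is
the case for $u$. Then $\tilde u(t)=u(t)$ a.s. for every $t$.
\end{itemize}
\end{thm}

\begin{thm}\label{T2}
Let $u$ be the solution in Theorem \ref{T1}.
\begin{itemize}
\item[(i)] If $d=2$, then $u$ is a.s. locally H\"older continuous in $(t,x)$ of every
order less than $\alpha$. For every $(t,x)$, almost surely,
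\begin{equation}\label{pointwise}
u(t,x)=I_0(t,x)+\int_0^t\!\!\int G_{t-r}(x-y)\sigma(u(r,y))W(dr,dy).
\end{equation}
\item[(ii)] If $d=3$ and $\alpha>3\kappa$, then $u$ is a.s. locally H\"older continuous
in $(t,x)$ of every order less than $\alpha-3\kappa$.
\end{itemize}
\end{thm}

\begin{thm}\label{T3}
Let $\mu$ be as in \eqref{mu}, and let $\sigma(u)=u$, $u_0=1$ and $v_0=0$. If
$H\le\frac14$, then \eqref{SWE} has no square integrable strong solution.
\end{thm}

For finite $\mu'$, Theorems \ref{T1} and \ref{T3} say that \eqref{SWE} has a square
integrable solution for all $\sigma,u_0,v_0$ as in (H2)--(H3) if and only if $H>1/4$. For a rough sheet,
\eqref{cond} reads $2H_1+H_2>\frac32$ if $d=2$ and $2H_1+H_2+H_3>\frac52$ if $d=3$. We
do not know whether the solution is continuous when $d=3$ and $\alpha\le3\kappa$.

\section{Uniform moment bounds}\label{s3}

In Sections \ref{s3} and \ref{s4} we assume (H1)--(H3) and \eqref{cond}.

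\subsection{Uniform moment bounds of the stochastic convolution}

For $t\in\RR$ define real, even Schwartz functions $K^0_{\la,t}$ and $K^1_{\la,t}$ by
\[
\hat K^0_{\la,t}(\xi)=\psi_\la(\xi)\frac{\sin(t|\xi|)}{|\xi|},\qquad
\hat K^1_{\la,t}(\xi)=\psi_\la(\xi)\frac{\cos(t|\xi|)}{\la}.
\]
For $t\ge0$ we have $K^0_{\la,t}=P_\la G_t$. The next lemma is the analogue, at a single
frequency, of \cite[Lemma 3.1]{LHW}.

\begin{lem}\label{split}
For $0\le h\le1/\la$ there are functions $A^{ij}_{\la,h}$, $i,j\in\{0,1\}$, which depend
continuously on $h$ in $L^1(\RR^d)$ and satisfy $\|A^{ij}_{\la,h}\|_1\lesssim1$, such that
\[
K^i_{\la,h+t}=A^{i0}_{\la,h}*K^0_{\la,t}+A^{i1}_{\la,h}*K^1_{\la,t},\qquad t\in\RR .
\]
\end{lem}

\begin{proof}
Put $b=\la h\in[0,1]$ and define
\[
\big(\hat A^{ij}_{\la,h}(\la\eta)\big)_{i,j}=\chi(\eta/2)
\begin{pmatrix}\cos(b|\eta|)&\sin(b|\eta|)/|\eta|\\
-|\eta|\sin(b|\eta|)&\cos(b|\eta|)\end{pmatrix}.
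\]
Since $\chi(\xi/2\la)=1$ on the support of $\psi_\la$, the identities are the addition
formulas for the sine and the cosine. The entries are smooth in $(b,\eta)$ and compactly
supported in $\eta$. This gives the assertions about $L^1$, because the $L^1$ norm of a
kernel does not change when its symbol is dilated.
\end{proof}

The quadratic variation of a stochastic convolution is governed by the square function
\[
Q^i_{\la,t}f(x):=\|K^i_{\la,t}(x-\cdot)f\|_\HH .
\]
Put $\ell(p)=0$ if $d=2$, and $\ell(p)=(\frac12-\delta-\frac1p)_+$ if $d=3$. Since
$\frac12-\delta=\alpha+\kappa$, we have
\begin{equation}\label{ell}
\ell(p)<\alpha\quad\text{for }2\le p<p_*,\qquad\ell(2)=0,\qquad\ell(q)\le\theta .
\end{equation}
The following lemma is our main estimate. It is proved in Appendix \ref{sB}.

\begin{lem}\label{square}
Let $0<|t|\le T$ and $i\in\{0,1\}$, and let $\hat f$ be supported in
$\overline{B_{2\rho}}$. For $2\le p\le\infty$ and $0<\theta<\frac12$,
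\begin{align}
\|Q^i_{\la,t}f\|_p&\lesssim\log(2\la)\,\la^{-\alpha}(1+\rho/\la)^\kappa
(\rho\wedge\la)^{\ell(p)}\|f\|_p,\label{pp}\\
\|Q^i_{\la,t}f\|_q&\lesssim|t|^{-\theta}\la^{2\theta-\alpha}(1+\rho/\la)^\kappa\|f\|_2 .
\label{2q}
\end{align}
\end{lem}

We apply the lemma to $P_\rho f$ and use $Q^i_{\la,t}f\le\sum_\rho Q^i_{\la,t}P_\rho f$.
If $\max(\kappa,\ell(p))<s<1$, then
\[
\sum_{\rho\le\la}\rho^{\ell(p)-s}
+\sum_{\rho>\la}(\rho/\la)^\kappa\la^{\ell(p)}\rho^{-s}\lesssim1,
\]
and \eqref{pp} gives
\begin{equation}\label{QB}
\|Q^i_{\la,t}f\|_p\lesssim\la^{-\alpha}\log(2\la)\|f\|_{s,p}.
\end{equation}
Now let $\kappa<\theta<\alpha$. We use \eqref{pp} with $p=q$ for $\rho\le\la$, and
\eqref{2q} for $\rho>\la$. Since $\sum_{\rho\le\la}\rho^\theta\lesssim\la^\theta$ and
$\sum_{\rho>\la}(\rho/\la)^\kappa\rho^{-\theta}\lesssim\la^{-\theta}$, we get
\begin{equation}\label{QY}
\|Q^i_{\la,t}f\|_q\lesssim|t|^{-\theta}\la^{\theta-\alpha}\log(2\la)\|f\|_{Y_\theta}.
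\end{equation}

Let $v$ be a predictable $L^2$-valued process with
$\EE\int_0^T\|v(r)\|_{s_0,2}^2dr<\infty$ for some $s_0\in(\kappa,1)$. Define
\[
\Phi^i_\la(t,x)=\int_0^t\!\!\int K^i_{\la,t-r}(x-y)v(r,y)W(dr,dy),\qquad
\Phi[v](t)=\sum_\la\Phi^0_\la(t).
\]
By Proposition \ref{BDG} and \eqref{QB}, the series converges in $L^2(\Omega\times\RR^d)$
and
\begin{equation}\label{L2}
\EE\|\Phi[v](t)\|_2^2\lesssim\EE\int_0^t\|v(r)\|_{s_0,2}^2dr .
\end{equation}
For $\varphi\in C_c^\infty$, Minkowski's inequality gives
$\|(K^0_{\la,t}*\varphi)f\|_\HH\le\|\varphi\|_2\|Q^0_{\la,t}f\|_2$. Moreover
$\sum_\la(K^0_{\la,t}*\varphi)f=(G_t*\varphi)f$ in $L^1$. Hence
$\|(G_t*\varphi)f\|_\HH\lesssim\|\varphi\|_2\|f\|_{s_0,2}$, and
\begin{equation}\label{tested}
\langle\Phi[v](t),\varphi\rangle=\int_0^t\!\!\int(G_{t-r}*\varphi)(y)v(r,y)W(dr,dy).
\end{equation}
If $\tau$ is a stopping time, then $\Phi[v](t)=\Phi[\1_{[0,\tau)}v](t)$ a.s. on
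$\{t<\tau\}$. Thus the definition and \eqref{tested} extend to all $v$ with
$\int_0^T\|v(r)\|_{s_0,2}^2dr<\infty$ a.s.

\begin{prop}\label{conv}
Let $v$ be as above.
\begin{itemize}
\item[(i)] If $\kappa<\theta<\alpha$ and $t\le T$, then
\[
\EE\|\Phi[v](t)\|_{Y_\theta}^2\lesssim
\int_0^t(t-r)^{-2\theta}\,\EE\|v(r)\|_{Y_\theta}^2dr .
\]
\item[(ii)] Let $2\le p<\infty$, $\max(\kappa,\ell(p))<s<1$, $0<\beta<\alpha$ and
$m>1/(\alpha-\beta)$. Suppose that
$V:=\EE\big(\int_0^T\|v(r)\|_{s,p}^2dr\big)^{m/2}$ is finite. Then each $\Phi_\la^i$ has
a version that is continuous in $L^p$, and
\begin{equation}\label{Z}
\EE\Big(\sum_\la\la^\beta Z_\la\Big)^m\lesssim V,\qquad
Z_\la:=\max_{i=0,1}\,\sup_{t\le T}\|\Phi^i_\la(t)\|_p .
\end{equation}
In particular, $\Phi[v]$ is continuous in $B^\beta_{p,\infty}$ and
$\EE\sup_{t\le T}\|\Phi[v](t)\|_{\beta,p}^m\lesssim V$.
\end{itemize}
\end{prop}

\begin{proof}
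The Fourier transform of $\Phi^i_\la(t)$ is supported in $\overline{B_{2\la}}$, so
\begin{equation}\label{block}
\|\Phi^i_\la(t)\|_{\beta,p}\lesssim\la^\beta\|\Phi^i_\la(t)\|_p .
\end{equation}

\textbf{Step 1.} By \eqref{block},
$\|\Phi[v](t)\|_{Y_\theta}\lesssim\sum_\la\big(\|\Phi^0_\la(t)\|_q
+\la^\theta\|\Phi^0_\la(t)\|_2\big)$. By Proposition \ref{BDG}, \eqref{QY}, and
\eqref{QB} with $(s,p)=(\theta,2)$, the term of index $\la$ has norm in $L^2(\Omega)$ at
most a constant times
\[
\la^{\theta-\alpha}\log(2\la)
\Big(\int_0^t(t-r)^{-2\theta}\EE\|v(r)\|_{Y_\theta}^2dr\Big)^{1/2}.
\]
Summing over $\la$ proves (i).

\textbf{Step 2.} Let $r_k=k/\la$ for $0\le k\le\la T$, and put
\[
M^j_k(t,x)=\int_0^t\!\!\int K^j_{\la,r_k-r}(x-y)v(r,y)W(dr,dy),\qquad t\le T .
\]
The integrand does not depend on $t$, so $M^j_k$ is a continuous $L^p$-valued
martingale. By Proposition \ref{BDG} and \eqref{QB},
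\[
\EE\sup_{t\le T}\|M^j_k(t)\|_p^m\lesssim\big(\la^{-\alpha}\log(2\la)\big)^mV .
\]
Lemma \ref{split} gives, for $t\in[r_k,r_k+1/\la]\cap[0,T]$,
\[
\Phi^i_\la(t)=A^{i0}_{\la,t-r_k}*M^0_k(t)+A^{i1}_{\la,t-r_k}*M^1_k(t)\quad\text{a.s.}
\]
The right sides are continuous in $t$ and agree a.s. at the common endpoints. They
therefore define a continuous version of $\Phi^i_\la$, for which
$Z_\la\lesssim\max_{j,k}\sup_t\|M^j_k(t)\|_p$. There are at most $\la T+1$ values of $k$.
Hence
\[
\|Z_\la\|_{L^m(\Omega)}\lesssim\la^{1/m-\alpha}\log(2\la)V^{1/m},
\]
which implies \eqref{Z}. By \eqref{block}, the series for $\Phi[v]$ converges uniformly
on $[0,T]$ in $B^\beta_{p,\infty}$.
\end{proof}

\subsection{Uniform moment bounds of the approximate solutions}

Fix $T>0$ and $\zeta\in C_c^\infty(\RR^d)$. We first solve \eqref{SWE} with
$\zeta\sigma(u)$ in place of $\sigma(u)$. Writing $u=I_0+z$, we define
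\begin{equation}\label{picard}
z_0=0,\qquad v_n=\zeta\,\sigma(I_0+z_n),\qquad z_{n+1}=\Phi[v_n].
\end{equation}
Within this iteration, $v_0$ denotes the first integrand and not the initial velocity.

\begin{lem}\label{apriori}
For $2\le p<p_*$, $0<s<\alpha$ and $m<\infty$, the $z_n$ are continuous in
$B^s_{p,\infty}$, and
\[
\sup_n\EE\sup_{t\le T}\big(\|z_n(t)\|_{s,p}+\|v_n(t)\|_{s,p}\big)^m<\infty .
\]
\end{lem}

\begin{proof}
By \eqref{cond} and \eqref{ell}, we may increase $s$ and $m$ so that
$\max(\kappa,\ell(p))<s<\alpha$ and $m>1/(\alpha-s)$. For any function $U$,
\[
|\fD_h(\zeta\sigma(U))|\lesssim|\zeta(\cdot+h)|\,|\fD_hU|+(1+|U|)|\fD_h\zeta| .
\]
So \eqref{besov} and (H3) give $\|v_n(t)\|_{s,p}\lesssim1+\|z_n(t)\|_{s,p}$. By
induction and Proposition \ref{conv}(ii), all iterates are defined and continuous. Put
$f_n(t)=\EE\sup_{r\le t}\|z_n(r)\|_{s,p}^m$. The same proposition, applied to
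$\1_{[0,t]}v_n$ with $\beta=s$, gives $f_{n+1}(t)\le C+C\int_0^tf_n(r)dr$. Therefore
$f_n(t)\le Ce^{Ct}$ for all $n$.
\end{proof}

\section{H\"older continuity and well-posedness}\label{s4}

\subsection{H\"older continuity of the stochastic convolution}

\begin{prop}\label{holder}
In the setting of Proposition \ref{conv}{\rm(ii)}, suppose that $\beta>d/p$. Then
$\EE\|\Phi[v]\|^m_{C^{\beta-d/p}([0,T]\times\RR^d)}\lesssim V$.
\end{prop}

\begin{proof}
We have $K^0_{\la,0}=0$ and $\partial_tK^0_{\la,t}=\la K^1_{\la,t}$. The stochastic
Fubini theorem gives $\Phi^0_\la(t)=\la\int_0^t\Phi^1_\la(r)dr$. By Bernstein's
inequality,
\[
\sup_{t,x}|\Phi^0_\la|+\la^{-1}\sup_{t,x}|\nabla_{t,x}\Phi^0_\la|\lesssim\la^{d/p}Z_\la .
\]
Thus $\|\Phi^0_\la\|_{C^{\beta-d/p}}\lesssim\la^\beta Z_\la$, and we conclude by
\eqref{Z}.
\end{proof}

\subsection{Well-posedness}

Fix $\theta\in(\kappa,\alpha)$ and write $Y=Y_\theta$. Both $1/\theta$ and $q$ lie in
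$(2,p_*)$, since $\kappa<\theta<\alpha\le\frac12-\kappa$. Put
\[
[a]=\sup_{0<|h|\le1}|h|^{-\theta}\|\fD_ha\|_{1/\theta}.
\]
Then $[a]\lesssim\|a\|_{\theta,1/\theta}$. We also have $\sup_{r\le R}[\1_{B_r}]<\infty$,
because $\|\fD_h\1_{B_r}\|_1\le C_R|h|$.

\begin{lem}\label{product}
For measurable functions $a,U,w$,
\[
\|aw\|_Y\lesssim(\|a\|_\infty+[a])\|w\|_Y,\qquad
\|\sigma(U+w)-\sigma(U)\|_Y\lesssim(1+[U])\|w\|_Y .
\]
\end{lem}

\begin{proof}
The bounds in $L^2$ and $L^q$ are immediate. For the increments we have
$\fD_h(aw)=a(\cdot+h)\fD_hw+w\fD_ha$. Also, with $U_h=U(\cdot+h)$,
\begin{align*}
\fD_h\big(\sigma(U+w)-\sigma(U)\big)
={}&\sigma(U_h+w+\fD_hw)-\sigma(U_h+w)\\
&+w\int_0^1\big(\sigma'(U_h+bw)-\sigma'(U+bw)\big)db .
\end{align*}
By (H2), the right side is bounded by a multiple of $|\fD_hw|+|w||\fD_hU|$. It remains
to use \eqref{besov} and H\"older's inequality $\|wg\|_2\le\|w\|_q\|g\|_{1/\theta}$.
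\end{proof}

Let $R>T$. We say that $u$ \emph{solves \eqref{SWE} in the cone $\Gamma_{T,R}$} if
\eqref{integ} and \eqref{mild} hold for all $t\le T$ and $\varphi\in C_c^\infty(B_{R-t})$.

\begin{prop}\label{unique}
Let $u$ and $\tilde u$ solve \eqref{SWE} in $\Gamma_{T,R}$, and let
$\zeta\in C_c^\infty$ equal $1$ on $B_R$. Suppose that, almost surely, $\zeta u$ is
continuous in $B^\theta_{1/\theta,\infty}$ and
$\int_0^T(\|\zeta u\|_Y^2+\|\zeta\tilde u\|_Y^2)dt<\infty$. Then, for every $t\le T$,
$u(t)=\tilde u(t)$ on $B_{R-t}$ almost surely.
\end{prop}

\begin{proof}
Put
\[
w(t)=\1_{B_{R-t}}(\tilde u(t)-u(t)),\qquad v(t)=\sigma(\zeta u(t)+w(t))-\sigma(\zeta u(t)).
\]
By Lemma \ref{product}, $\|w\|_Y$ and $\|v\|_Y$ are a.s. square integrable in time.
If $\varphi\in C_c^\infty(B_{R-t})$, then $G_{t-r}*\varphi$ is supported in $B_{R-r}$,
and there $v(r)=\sigma(\tilde u(r))-\sigma(u(r))$. So \eqref{mild} and \eqref{tested}
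give $w(t)=\1_{B_{R-t}}\Phi[v](t)$. As in \cite{HHLNT,LHW}, we introduce stopping times
(with $\inf\emptyset=\infty$)
\[
\tau_k=\inf\Big\{t\le T:\ \|\zeta u(t)\|_{\theta,1/\theta}
+\int_0^t\|w(r)\|_Y^2dr\ge k\Big\}.
\]
The function $e(t)=\EE[\1_{\{t<\tau_k\}}\|w(t)\|_Y^2]$ satisfies $\int_0^Te\le k$. By
Lemma \ref{product} and Proposition \ref{conv}(i),
\[
e(t)\le C\,\EE\|\Phi[\1_{[0,\tau_k)}v](t)\|_Y^2\le C_k\int_0^t(t-r)^{-2\theta}e(r)dr .
\]
Since $2\theta<1$, iterating this inequality gives $e\equiv0$. Finally, almost surely
$\tau_k=\infty$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
\textbf{Step 1. Convergence of the iterates.} Consider \eqref{picard} and put
$w_n=z_{n+1}-z_n$. In the definition of $v_n$ we may multiply $I_0$ by a smooth cutoff
equal to $1$ on the support of $\zeta$. Lemma \ref{product} then gives
\[
\|v_n-v_{n-1}\|_Y\lesssim(1+\|z_{n-1}\|_{\theta,1/\theta})\|w_{n-1}\|_Y .
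\]
Let $\varepsilon=(1-2\theta)/4$, and for $N\ge1$ define
\[
\tau_N=\inf\Big\{t\le T:\ \max_{n\le N}\|z_n(t)\|_{\theta,1/\theta}\ge N^\varepsilon\Big\}.
\]
By Lemma \ref{apriori}, $\PP(\tau_N\le T)\le C_mN^{1-\varepsilon m}$ for every $m$. Put
$e_n(t)=\EE[\1_{\{t<\tau_N\}}\|w_n(t)\|_Y^2]$. Proposition \ref{conv}(i) gives $e_0\le C$
and
\[
e_n(t)\le CN^{2\varepsilon}\int_0^t(t-r)^{-2\theta}e_{n-1}(r)dr,\qquad1\le n\le N .
\]
After $N$ iterations, Stirling's formula yields
\[
\sup_{t\le T}e_N(t)\le\frac{C_1^NN^{2\varepsilon N}}{\Gamma(1+(1-2\theta)N)}
\le C_2^NN^{-2\varepsilon N}.
\]
On the event $\{\tau_N\le T\}$ we use the Cauchy--Schwarz inequality and Lemma
\ref{apriori}. This gives
\[
\sup_{t\le T}\EE\|w_N(t)\|_2^2\lesssim C_2^NN^{-2\varepsilon N}+N^{(1-\varepsilon m)/2}.
\]
For large $m$ the square roots of these bounds are summable. Hence $z_n$ converges in
$L^2(\Omega\times[0,T]\times\RR^d)$ to a predictable process $z$.

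\textbf{Step 2. Identification of the limit.} In the same space, $v_n$ converges to
$v=\zeta\sigma(I_0+z)$. The norms \eqref{besov} are lower semicontinuous under
convergence in $L^2$. So Lemma \ref{apriori} and Fatou's lemma give
\begin{equation}\label{vbound}
\EE\int_0^T\|v(t)\|_{s,p}^mdt<\infty,\qquad0<s<\alpha,\quad2\le p<p_*,\quad m<\infty .
\end{equation}
For $\theta<s<\alpha$ we have
$\|f\|_{\theta,2}\lesssim\|f\|_2^{1-\theta/s}\|f\|_{s,2}^{\theta/s}$. Therefore
$\EE\int_0^T\|v_n-v\|_{\theta,2}^2dt\to0$, and \eqref{L2} shows that $z=\Phi[v]$ almost
everywhere. We replace $z$ by the continuous version of $\Phi[v]$, which changes $v$ only
on a null set. By \eqref{vbound}, \eqref{ell} and Proposition \ref{conv}(ii), $I_0+z$ has
on $[0,T]$ the regularity and the moments stated in Theorem \ref{T1}(i).

\textbf{Step 3. Removal of the cutoff.} For $k\ge1$, let $u^k=I_0+z$ be constructed with
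$T=k$ and with $\zeta=\zeta_k$ equal to $1$ on $B_{3k}$. By \eqref{tested}, every $u^l$
with $l\ge k$ solves \eqref{SWE} in $\Gamma_{k,3k}$. By Proposition \ref{unique} and
continuity in time, $u^l=u^k$ on $[0,k]\times B_{2k}$ almost surely. These processes
therefore define one process $u$. Each instance of \eqref{mild} involves only a bounded
region, so $u$ is a strong solution. It is square integrable by \eqref{vbound} and the
bound preceding \eqref{tested}. This proves Theorem \ref{T1}(i). Since
$\theta\in(\kappa,\alpha)$ was arbitrary, Proposition \ref{unique} gives Theorem
\ref{T1}(ii).

\textbf{Step 4. Continuity.} Apply Proposition \ref{holder} to
$v=\zeta_k\sigma(u^k)$, with $\beta$ close to $\alpha$ and $p$ close to $p_*$. This gives
both statements on H\"older continuity in Theorem \ref{T2}.

If $d=2$, it also gives $\EE\int_0^T\|v(r)\|_{s,\infty}^2dr<\infty$ for
$\kappa<s<\alpha$. By \eqref{QB} with $p=\infty$, the series
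$\sum_\la K^0_{\la,t-r}(x-\cdot)v(r)$ converges in $L^2(\Omega\times[0,t];\HH)$ for every
$(t,x)$. Its sum is $G_{t-r}(x-\cdot)v(r)$, because $G_{t-r}\in L^1(\RR^2)$. Evaluation
at $x$ is a bounded functional on the $L^2$ functions with spectrum in
$\overline{B_{2\la}}$, so the formula defining $\Phi^0_\la(t,x)$ holds at every $x$.
Summing over $\la$, with $k$ large, gives \eqref{pointwise}.
\end{proof}

\section{Necessity of \texorpdfstring{$H>\frac14$}{H>1/4}}\label{s5}

As on the line \cite{LHW,SSX}, the obstruction is that the first chaos of the solution
cannot be integrated against the noise.

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $u$ is a square integrable solution. Taking expectations in \eqref{mild}
gives $\EE u(r)=1$ for all $r$. By It\^o's isometry, the projection of
$\langle u(r),\varphi\rangle$ on the first Wiener chaos is then
$\int_0^r\!\int(G_{r-b}*\varphi)(y)W(db,dy)$. For $r>0$ there is $c_r>0$ with
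$\int_0^r|\hat G_b(\eta)|^2db\ge c_r\jb\eta^{-2}$. Hence
\begin{equation}\label{lower}
\EE|\langle u(r),\varphi\rangle|^2\ge c_r\int|\hat\varphi(\eta)|^2\jb\eta^{-2}\mu(d\eta).
\end{equation}
Since $\mu$ is symmetric, this also holds for complex $\varphi$.

Fix $0<r<t$ and $\varphi_0\in C_c^\infty$ with $\int\varphi_0=1$. Put
$g=G_{t-r}*\varphi_0$. We take $\varphi(y)=e^{-i\xi\cdot y}g(y)$ in \eqref{lower} and
integrate in $\xi$. By the symmetry of $\mu$,
\[
\EE\|g\,u(r)\|_\HH^2\ge c_r\iint|\hat g(\xi-\eta)|^2\jb\eta^{-2}\mu(d\xi)\mu(d\eta).
\]
Since $\hat g(0)=t-r>0$, the function $|\hat g|$ is bounded below on some ball
$B_{2\varepsilon}$. Choose a ball $D\subset\RR^{d-1}$ of diameter $\varepsilon$ with
$\mu'(D)>0$. Restrict the integral to $\xi',\eta'\in D$ and
$1\le\eta_1\le\xi_1\le\eta_1+\varepsilon$. For some $c>0$ and $H\le\frac14$ we obtain
\[
\EE\|g\,u(r)\|_\HH^2\ge c\int_1^\infty\eta_1^{-4H}d\eta_1=\infty .
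\]
This holds for every $r\in(0,t)$. So the integral in \eqref{integ} has infinite
expectation, which is a contradiction.
\end{proof}

\appendix

\section{Technical lemmas for the wave kernel}\label{sA}

In both appendices, $K=K^i_{\la,t}$ with $i\in\{0,1\}$ and $0<t\le T$. This suffices,
because $K^i_{\la,-t}=\pm K^i_{\la,t}$. Note that
\begin{equation}\label{Khat}
|\hat K|\lesssim\la^{-1}\1_{B_{2\la}} .
\end{equation}

\begin{lem}\label{kernel}
\begin{itemize}
\item[(i)] There is an even integrable function $k\ge|K|$ such that
$|\hat k(\xi)|^2\lesssim\la^{d-3}\jb\xi^{1-d}e^{-|\xi|/\la}$.
\item[(ii)] $\sup_{y_1}\int_{\RR^{d-1}}|K(y_1,y')|^2dy'\lesssim\la/t$.
\end{itemize}
\end{lem}

\begin{proof}
We first recall the standard bound, valid for every $n$,
\begin{equation}\label{ptw}
|K(y)|\lesssim\la^{d-1}\jb{\la t}^{-(d-1)/2}\jb{\la(|y|-t)}^{-n}.
\end{equation}
For $\la=1$ it holds because $K$ stays in a bounded set of Schwartz functions. Let
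$\varsigma_t$ be the uniform probability measure on the sphere of radius $t$. By
\cite[Section 1.2]{So}, $\hat\varsigma_1(z)=\sum_\pm e^{\pm i|z|}b_\pm(|z|)$ with
$|b_\pm^{(j)}(r)|\lesssim\jb r^{-(d-1)/2-j}$. For $\la\ge2$, $K(y)$ is a sum of two terms
of the form
\[
\la^{d-1}\int_0^\infty e^{\pm i\la tr}a(r)\hat\varsigma_1(\la ry)dr,
\]
where $a$ is a fixed smooth function supported in $[\frac12,2]$. Integration by parts in
$r$ gives \eqref{ptw} with $\jb{\la y}$ in place of $\jb{\la t}$. Since
$\jb{\la t}\lesssim\jb{\la y}\jb{\la(|y|-t)}$ and $n$ is arbitrary, \eqref{ptw} follows.

(i) Let $\pi_\la(y)=\la^d\jb{\la y}^{-d-1}$. This is a multiple of the Poisson kernel,
so $\hat\pi_\la(\xi)=ce^{-|\xi|/\la}$. Integrating only over the spherical cap of radius
$1/\la$ nearest to $y$, we find
\[
\varsigma_t*\pi_\la(y)\gtrsim\la^d\jb{\la t}^{1-d}\jb{\la(|y|-t)}^{-d-1}.
\]
By \eqref{ptw}, $|K|\le k:=C\la^{-1}\jb{\la t}^{(d-1)/2}\varsigma_t*\pi_\la$. Moreover
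\[
|\hat k(\xi)|^2\lesssim\la^{-2}\big(\jb{\la t}/\jb{t\xi}\big)^{d-1}e^{-2|\xi|/\la}.
\]
For $t\le T$ we have
$\jb{\la t}/\jb{t\xi}\lesssim1+\la/\jb\xi=(\la/\jb\xi)(1+\jb\xi/\la)$. The powers of the
last factor are absorbed by $e^{-|\xi|/\la}$.

(ii) If $d=2$, Plancherel's theorem in $y'$ and \eqref{Khat} bound the integral by a
multiple of $\int(\int|\hat K|d\xi_1)^2d\xi'\lesssim\la\lesssim\la/t$. If $d=3$, we use
\eqref{ptw} and substitute $r=|y|$, so that $dy'$ becomes $2\pi r\,dr$. The integral is
then at most a multiple of
\[
\la^4\jb{\la t}^{-2}\int_0^\infty\jb{\la(r-t)}^{-4}r\,dr
\lesssim\la^2\jb{\la t}^{-1}\le\la/t .\qedhere
\]
\end{proof}

\begin{lem}\label{slice}
Let $d=3$, $\rho<\la$ and $c\in\RR^3$. Define $K_c$ by
$\hat K_c(\eta)=\hat K(\eta)\chi\big((\eta-c)/5\rho\big)$. Then
\[
\int_\RR\Big(\int_{\RR^2}|K_c(y_1,y')|dy'\Big)^2dy_1\lesssim\rho^2\la^{-2}.
\]
\end{lem}

\begin{proof}
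Here $\la\ge2$. We can write $\hat K_c=\sum_\pm e^{\pm it|\eta|}a_\pm$, where $a_\pm$ is
supported in $\{|\eta-c|\le10\rho,\ |\eta|\ge\la/2\}$ and
$|\nabla^ja_\pm|\lesssim\la^{-1}\rho^{-j}$. With $\partial_r$ the radial derivative,
\[
(\Delta+t^2)\big(e^{\pm it|\eta|}a_\pm\big)
=e^{\pm it|\eta|}\Big(\pm2it\,\partial_ra_\pm\pm\frac{2it}{|\eta|}a_\pm+\Delta a_\pm\Big),
\]
and this is $O(\la^{-1}\rho^{-1})$. Put $L(y)=1+\rho^2(|y|^2-t^2)^2$. Plancherel's
theorem gives $\int L|K_c|^2dy\lesssim\la^{-2}\rho^3$. For every $y_1$,
\[
\int_{\RR^2}\frac{dy'}{L(y_1,y')}
=\pi\int_0^\infty\frac{db}{1+\rho^2(b+y_1^2-t^2)^2}\le\frac{\pi^2}{\rho}.
\]
The Cauchy--Schwarz inequality in $y'$ completes the proof.
\end{proof}

\section{Proof of Lemma \ref{square}}\label{sB}

Write $\nu=\nu(\gamma)$. If $\nu>1$, some one dimensional marginal of $\gamma$ has
density at most $1/\nu$. Hence, for $r\ge1$,
\begin{equation}\label{gball}
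\sup_{\eta'}\gamma\{|\xi'-\eta'|\le r\}\lesssim\min(1,r/\nu).
\end{equation}
Splitting the range of $\nu$ dyadically, and using (H1) with $2\delta<1$, we get
\begin{equation}\label{omega}
\int\min(1,\la/\nu)\,\omega(d\gamma)\lesssim\la^{2\delta},\qquad
\int_{\{\nu\le\la\}}\nu^{-2\delta}\omega(d\gamma)\lesssim\log(2\la).
\end{equation}
In particular,
\begin{equation}\label{muball}
\sup_{\eta'}\mu'\{|\xi'-\eta'|\le2\la\}\lesssim\la^{2\delta}.
\end{equation}

To be able to interpolate, we let $f$ be an arbitrary complex function in $L^p$ and
define $f_*$ by $\hat f_*=\chi(\cdot/2\rho)\hat f$. Then $\|f_*\|_p\lesssim\|f\|_p$, and
$f_*=f$ under the hypothesis of the lemma. Put
\[
Ff(x,\xi)=\int K(x-y)f_*(y)e^{-i\xi\cdot y}dy,\qquad
S_\gamma f(x)^2=\iint|Ff(x,\xi)|^2d\xi_1\gamma(d\xi').
\]
The function $Ff(x,\cdot)$ vanishes for $|\xi|>2\la+4\rho$. Since $1-2H=2\kappa$, the
square function $Qf_*=Q^i_{\la,t}f_*$ satisfies
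\begin{equation}\label{reduce}
\begin{split}
Qf_*(x)^2&\lesssim(\la+\rho)^{2\kappa}\iint|Ff(x,\xi)|^2d\xi_1\mu'(d\xi')\\
&\le(\la+\rho)^{2\kappa}\int S_\gamma f(x)^2\omega(d\gamma).
\end{split}
\end{equation}
We use the notation
\[
a_\gamma=\la^{-1}\min(1,\la/\nu),\qquad b_\gamma=\max(1,\la/\nu).
\]
Thus $a_\gamma b_\gamma=1/\nu$ and $1\le b_\gamma\le\la$.

\medskip
\textbf{Step 1. The bound in $L^2$.} By Plancherel's theorem in $x$, \eqref{Khat} and
\eqref{gball},
\begin{equation}\label{S2}
\|S_\gamma f\|_2^2=c\int|\hat f_*(\eta)|^2\iint|\hat K(\eta-\xi)|^2d\xi_1\gamma(d\xi')\,d\eta
\lesssim a_\gamma\|f\|_2^2 .
\end{equation}

\textbf{Step 2. A first bound in $L^\infty$.} Let $g=K(x-\cdot)f_*$. By Plancherel's
theorem in $\xi_1$,
\[
S_\gamma f(x)^2=2\pi\iiint g(y_1,y')\overline{g(y_1,z')}\,\hat\gamma(y'-z')\,dy'dz'dy_1 .
\]
Let $\gamma_0$ be the centered translate of $\gamma$, so that
$|\hat\gamma|=\hat\gamma_0$. With $k$ from Lemma \ref{kernel}(i), we have
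$|g|\lesssim\|f\|_\infty k(x-\cdot)$. Taking absolute values and reversing the
computation gives
\[
S_\gamma f(x)^2\lesssim\|f\|_\infty^2\iint|\hat k(\xi)|^2d\xi_1\gamma_0(d\xi').
\]
If $d=2$, then
$\int|\hat k|^2d\xi_1\lesssim\la^{-1}\log(2\la)e^{-|\xi'|/2\la}$, and
$\int e^{-|\xi'|/2\la}\gamma_0(d\xi')\lesssim\min(1,\la/\nu)$. If $d=3$, then
$\int|\hat k|^2d\xi_1\lesssim\jb{\xi'}^{-1}e^{-|\xi'|/\la}$. The integral of this function
against $\gamma_0$ is $O(\nu^{-1}\log(2\la))$. Indeed, this is trivial if $\nu=1$, and
otherwise it follows by projecting on the direction of largest variance. Therefore
\begin{equation}\label{Sinf}
\|S_\gamma f\|_\infty^2\lesssim\log(2\la)\,a_\gamma\,b_\gamma^{\,d-2}\|f\|_\infty^2 .
\end{equation}

\textbf{Step 3. A second bound in $L^\infty$, for $d=3$ and $\rho<\la$.} Fix $\xi'$. For
$j\in\mathbb Z$, put $J_j=[j\rho,(j+1)\rho)$ and $c_j=-(j\rho,\xi')$. If $\xi_1\in J_j$,
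the spectrum of $y\mapsto e^{-i\xi\cdot y}f_*(y)$ lies within distance $5\rho$ of $c_j$.
So we may replace $K$ by $K_{c_j}$ in $Ff(x,\xi)$. By Plancherel's theorem in $\xi_1$ and
Lemma \ref{slice},
\[
\int_{J_j}|Ff(x,\xi)|^2d\xi_1
\lesssim\|f\|_\infty^2\int\Big(\int|K_{c_j}(y)|dy'\Big)^2dy_1
\lesssim\rho^2\la^{-2}\|f\|_\infty^2 .
\]
Only $O(\la/\rho)$ values of $j$ contribute, and $Ff(x,\xi)=0$ for $|\xi'|>6\la$. Summing
over $j$ and using \eqref{gball}, we obtain
\begin{equation}\label{Sinf2}
\|S_\gamma f\|_\infty^2\lesssim\rho\,a_\gamma\|f\|_\infty^2 .
\end{equation}

\textbf{Step 4. Proof of \eqref{pp}.} Put $r_\gamma=1$ if $d=2$, and
$r_\gamma=\min(\rho\wedge\la,b_\gamma)$ if $d=3$. By \eqref{Sinf} and \eqref{Sinf2}, and
because $b_\gamma\le\la$, we have
$\|S_\gamma f\|_\infty^2\lesssim\log(2\la)a_\gamma r_\gamma\|f\|_\infty^2$ for all $\rho$
and $\la$. For each fixed $\gamma$, the map $f\mapsto Ff$ is linear from $L^p$ to
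$L^p(\RR^d;L^2(d\xi_1\,d\gamma))$. The Riesz--Thorin theorem and \eqref{S2} give
\[
\|S_\gamma f\|_p^2\lesssim\log(2\la)\,a_\gamma\,r_\gamma^{1-2/p}\|f\|_p^2 .
\]
If $d=3$, then $1-2/p\le2\ell(p)+2\delta$ and $r_\gamma\ge1$. In both dimensions it
follows that
\[
r_\gamma^{1-2/p}\le(\rho\wedge\la)^{2\ell(p)}b_\gamma^{2\delta}.
\]
By \eqref{omega},
$\int a_\gamma b_\gamma^{2\delta}\omega(d\gamma)\lesssim\la^{2\delta-1}\log(2\la)$. Now
\eqref{reduce} and Minkowski's inequality in $L^{p/2}$ yield
\[
\|Qf_*\|_p\lesssim\log(2\la)\,(\la+\rho)^\kappa\la^{\delta-1/2}
(\rho\wedge\la)^{\ell(p)}\|f\|_p .
\]
This is \eqref{pp}, because $\kappa+\delta-\frac12=-\alpha$.

\medskip
\textbf{Step 5. Proof of \eqref{2q}.} By \eqref{reduce}, \eqref{S2} and \eqref{omega},
\begin{equation}\label{Q22}
\|Qf_*\|_2\lesssim(\la+\rho)^\kappa\la^{\delta-1/2}\|f\|_2 .
\end{equation}
Fix $x$ and $y_1$. Put $g_1(y')=K(x_1-y_1,x'-y')$ and $g_2(y')=f_*(y_1,y')$. The Fourier
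transform of $g_1$ on $\RR^{d-1}$ is supported in $\{|\eta'|\le2\la\}$. Hence, by the
Cauchy--Schwarz inequality,
\[
|\widehat{g_1g_2}(\xi')|^2\lesssim\|g_1\|_{L^2(\RR^{d-1})}^2
\int_{|\eta'-\xi'|\le2\la}|\hat g_2(\eta')|^2d\eta' .
\]
We integrate this against $\mu'(d\xi')dy_1$, using \eqref{muball} and Lemma
\ref{kernel}(ii). By Plancherel's theorem in $\xi_1$ and the first line of
\eqref{reduce},
\begin{equation}\label{Q2inf}
\|Qf_*\|_\infty\lesssim(\la+\rho)^\kappa\la^{\delta+1/2}t^{-1/2}\|f\|_2 .
\end{equation}
Finally, $\|Qf_*\|_q\le\|Qf_*\|_2^{1-2\theta}\|Qf_*\|_\infty^{2\theta}$. Inserting
\eqref{Q22} and \eqref{Q2inf} gives \eqref{2q}. \qed

\end{document}
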